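\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\sk}{\mathbf{k}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}

\title[Raynaud--Tamagawa theta divisors]
{Frobenius direct images and Raynaud--Tamagawa theta divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F\colon X\to X'$ be the Frobenius morphism of degree $q=p^f$ of a curve of genus $g\ge2$, and let $D$ be an effective divisor of degree $s(q-1)$ with multiplicities less than $q$. Raynaud and Tamagawa showed that
$$B_D=F_*\sO_X(D)/\sO_{X'}$$
has a theta divisor when $s\le1$. We prove that, once $s$ and $q$ exceed bounds depending only on $g$, every curve carries a divisor $D$ for which $B_D$ is semi-stable and has no theta divisor. This gives a negative answer to a question of Tamagawa. Moreover, every vector bundle of rank $q-1$ and integral slope is a twist of some $B_D$.
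\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective curve of genus $g$ over an algebraically closed field $\sk$ of characteristic $p>0$. Let $q=p^f$ and let $F\colon X\to X'$ be the $f$-th relative Frobenius morphism. A vector bundle $E$ of integral slope on $X'$ \emph{has a theta divisor} if $H^0(E\otimes L)=0$ for some line bundle $L$ with $\chi(E\otimes L)=0$. A basic theorem of Raynaud (see \cite[\S~4]{Ray}) says that the bundle $F_*\sO_X/\sO_{X'}$ has a theta divisor on every curve, ordinary or not. This theorem controls the $p$-ranks of cyclic \'etale covers of $X$.

For tamely ramified covers one needs a more general bundle. We call an effective divisor $D$ on $X$ \emph{admissible of level $s$}, where $s\ge0$ is an integer, if $\deg D=s(q-1)$ and all multiplicities of $D$ are less than $q$. Then
\begin{equation}\label{eq: BD}
B_D:=F_*\sO_X(D)/\sO_{X'}
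\end{equation}
is a vector bundle of rank $q-1$ and slope $g-1+s$. For $s\ge1$, the cohomology sequence of (\ref{eq: BD}) shows that $B_D$ has a theta divisor exactly when the $q$-th power map
\begin{equation}\label{eq: HW}
H^1(X,L)\longrightarrow H^1(X,L^{q}(D))
\end{equation}
is bijective for some line bundle $L$ of degree $-s$ on $X$. Tamagawa proved that this always holds for $s=1$ (see \cite[\S~2]{Tam}). It is the key step in his recovery of the genus and the number of punctures of a hyperbolic curve from its tame fundamental group.

For $s\ge2$ there are obstructions, and Tamagawa compares the following three conditions:
\begin{itemize}
\item[($\Theta$)] $B_D$ has a theta divisor;
\item[(S)] $B_D$ is semi-stable;
\item[(N)] $\deg\lfloor D/p^{f-i}\rfloor\le s(p^i-1)$ for $0<i<f$.
\end{itemize}
Condition (N) says that rotating the $p$-adic digits of the multiplicities does not lower the degree of $D$. It is automatic if $q=p$ or if $D$ is reduced. One has
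\begin{equation}\label{eq: implications}
(\Theta)\Longrightarrow \mathrm{(S)}\Longrightarrow \mathrm{(N)},
\end{equation}
and Tamagawa raised the question whether these implications can be reversed (see \cite[\S~2]{Tam}).

On $\mathbb P^1$ the second one cannot be reversed. Indeed, for $q=p$ odd and $D=\frac{p-1}{2}([0]+[1]+[\infty]+[\lambda])$, the map (\ref{eq: HW}) is the Hasse invariant of a Legendre elliptic curve. On the other hand, ($\Theta$) and (S) are equivalent when $g\le1$, by the classification of vector bundles. For generic pointed curves, positive results on (\ref{eq: HW}) are due to Bouw \cite{Bouw} and Yang \cite{Yang}. In genus $g\ge2$ Raynaud constructed semi-stable bundles without theta divisor (see \cite[\S~3]{Ray}), but to our knowledge no such bundle of the form $B_D$ was known. Our main result is that (S) fails to imply ($\Theta$) on \emph{every} curve of genus $g\ge2$, already at a level bounded independently of $p$ and $q$.

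From now on we assume $g\ge2$. The result rests on two theorems showing that $B_D$ can be prescribed to a large extent. In the first one the level is fixed, $q$ is large, and we prescribe a subbundle.

\begin{thm}\label{Thm: embed}
Let $E$ be a semi-stable bundle of rank $r$ on $X'$ with $\chi(E)=0$, and put $m=(r+1)(3g-2)$. Assume $q\ge4gm^2$ and $s\ge m-g+1$. Then there are an admissible divisor $D$ of level $s$, a line bundle $L$ of degree $-s$ on $X'$ and an exact sequence of vector bundles
$$0\to E\to B_D\otimes L\to G\to0$$
with $H^0(G)=H^1(G)=0$. For $s=m-g+1$ one can take $D$ reduced.
\end{thm}

In the second one $q$ is arbitrary, the level is large, and we prescribe the whole bundle.

\begin{thm}\label{Thm: universal}
Let $E$ be any vector bundle of rank $q-1$ on $X'$ with $\chi(E)=0$, and put $\delta=g-1-\mu_{\min}(E)$. For every integer $s\ge q(2g-1+\delta)$ there are a reduced divisor $D$ of degree $s(q-1)$ and a line bundle $L$ on $X'$ such that $E\cong B_D\otimes L$.
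\end{thm}

Theorem~\ref{Thm: universal} may be viewed as an inseparable counterpart of the theorem of Deopurkar and Patel \cite{DP} that every bundle on a curve is, up to twist, a Tschirnhausen bundle. Applying the two theorems to modifications of Raynaud's bundles, we obtain the answer to Tamagawa's question. Put $r_0=2^g$ if $p$ is odd and $r_0=3^g$ if $p=2$.

\begin{thm}\label{Thm: main}
Let $X$ be any smooth projective curve of genus $g\ge2$ over $\sk$, and put $m=(3^g+1)(3g-2)$. Suppose that one of the following holds:
\begin{enumerate}[(a.)]
\item $q\ge4gm^2$ and $s\ge m-g+1$;
\item $q>r_0$ and $s\ge q(2g-1)$.
\end{enumerate}
Then there is an admissible divisor $D$ of level $s$ such that $B_D$ is semi-stable and has no theta divisor. In case (b.) one can take $D$ reduced.
\end{thm}

Theorem~\ref{Thm: universal} also shows that the second implication in (\ref{eq: implications}) cannot be reversed on any curve when $q\ge3$. For $q=p>4g$ we determine the first level at which its converse fails.

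\begin{prop}\label{Prop: threshold}
Let $q=p$.
\begin{enumerate}[(a.)]
\item If $s\le g$, then $B_D$ is semi-stable for every admissible $D$ of level $s$.
\item If $s\ge g+1$ and $p>4g$, then there is an admissible $D$ of level $s$ such that $B_D$ is not semi-stable.
\end{enumerate}
\end{prop}

Part (a.) is a direct application of the method of Joshi \cite{Joshi}, Lange--Pauly \cite{LP} and Sun \cite{Sun}. We do not determine the least level at which (S) and ($\Theta$) differ. In particular, we do not know whether ($\Theta$) always holds for $q=p$ and $2\le s\le g$.

The sections are arranged in the following way.

In \S~\ref{S: slope} we recall a degree inequality for subsheaves of a Frobenius direct image. We deduce Proposition~\ref{Prop: threshold} (a.) and a surjectivity statement for Frobenius maps on $H^1$ (Proposition~\ref{Prop: surjective}).

In \S~\ref{S: theta} we prove Theorems~\ref{Thm: embed} and~\ref{Thm: universal}, and then Theorem~\ref{Thm: main}.

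In \S~\ref{S: ex} we give two kinds of examples:
\begin{itemize}
\item unstable bundles of level $g+1$, which prove Proposition~\ref{Prop: threshold} (b.);
\item non-ordinary cyclic covers attached to a semi-stable $B_D$.
\end{itemize}

\begin{center}
{\bf Conventions}
\end{center}
\begin{itemize}
\item We write $\mu(E)$ for the slope of a bundle $E$ and $\mu_{\min}(E)$ for its smallest Harder--Narasimhan slope. Thus $\chi(E)=0$ means $\mu(E)=g-1$. Such a bundle is semi-stable if and only if all its subsheaves have $\chi\le0$.

\item For a line bundle $N$ on $X$, the fibre of $F_*N$ at $F(x)$ is $N/N(-qx)$. Since $\chi(F_*N)=\chi(N)$, we have
\begin{equation}\label{eq: slope}
\mu(F_*N)=g-1+\frac{\deg N-g+1}{q}.
\end{equation}

\item We use the following dimension count several times. Let $H$ be a globally generated bundle on a curve, and let $Z$ be a closed subset of its total space which has codimension at least $2$ in every fibre. Then a general section of $H$ avoids $Z$. For instance, the $a\times(a+1)$ matrices of rank less than $a$ have codimension $2$.
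\end{itemize}

\section{Slope inequalities for Frobenius direct images}\label{S: slope}

We bound the degree of a subsheaf of $F_*P$ by filtering its Frobenius pull-back. For $q=p$ this is the method of \cite{Joshi, LP, Sun}. For general $q$ it is a form of the Wronskian argument of St\"ohr and Voloch \cite{SV}.

\subsection{The canonical filtration}
Let $P$ be a line bundle on $X$ and let $I$ be the ideal of the diagonal in $X\times X$. The subscheme $X\times_{X'}X$ is defined by $I^q$. Hence $F^*F_*P$ has the filtration
$$F^*F_*P=V_0\supset V_1\supset\dots\supset V_q=0,\qquad V_j=\mathrm{pr}_{1*}(\mathrm{pr}_2^*P\otimes I^j/I^q),$$
with $V_j/V_{j+1}\cong P\otimes\omega_X^j$. The fibre of $V_0/V_j$ at $x$ is $P/P(-jx)$. When $q=p$, the canonical connection of $F^*F_*P$ maps $V_j$ to $V_{j-1}\otimes\omega_X$ and induces isomorphisms
\begin{equation}\label{eq: oper}
V_j/V_{j+1}\xrightarrow{\ \sim\ }(V_{j-1}/V_j)\otimes\omega_X,\qquad 1\le j\le p-1
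\end{equation}
(see \cite[\S~5]{JRXY} or \cite[\S~2]{Sun}).

For a subsheaf $T\subset F_*P$ we put
$$J(T):=\{\,j\mid 0\le j\le q-1,\ F^*T\cap V_j\not\subset V_{j+1}\,\}.$$
Clearly $T_0\subset T$ implies $J(T_0)\subset J(T)$.

\begin{lem}\label{Lem: degree}
Let $T\subset F_*P$ have rank $t$. Then $J(T)$ has $t$ elements and
\begin{equation}\label{eq: degree}
q\deg T\le t\deg P+(2g-2)\sum_{j\in J(T)}j.
\end{equation}
If $q=p$, then
\begin{equation}\label{eq: degree p}
p\deg T\le t\deg P+t(t-1)(g-1).
\end{equation}
\end{lem}

\begin{proof}
The quotient $(F^*T\cap V_j)/(F^*T\cap V_{j+1})$ embeds in $P\otimes\omega_X^j$, and it is non-zero exactly for $j\in J(T)$. Adding ranks and degrees gives the first assertion.

Let $q=p$. The subsheaf $F^*T$ is preserved by the canonical connection. So by (\ref{eq: oper}), if $j\ge1$ lies in $J(T)$, then $j-1$ does too. Thus $J(T)=\{0,\dots,t-1\}$, and (\ref{eq: degree}) becomes (\ref{eq: degree p}).
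\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop: threshold} (a.)]
A subsheaf of $B_D$ of rank $t\ge1$ has the form $T/\sO_{X'}$, where $T\subset F_*\sO_X(D)$ has rank $t+1$. By (\ref{eq: degree p}),
$$p\deg T\le(t+1)\bigl(s(p-1)+t(g-1)\bigr).$$
Equivalently,
$$\deg(T/\sO_{X'})-t(g-1+s)\le\frac{p-t-1}{p}\bigl(s-t(g-1)\bigr).$$
If $s\le g$, the right side is less than $1$. The left side is an integer, so it is at most $0$.
\end{proof}

\subsection{Frobenius maps on cohomology}
We now show that, for large $q$, every linear map between certain fixed cohomology groups is induced by a map to a Frobenius direct image.

\begin{prop}\label{Prop: surjective}
Let $A$ be a line bundle of degree $-(2g-1)$ on $X'$. Let $N$ be a line bundle of negative degree on $X$, and put $m=h^1(N)$. If $q\ge4gm^2$, then the natural map
$$\Hom(A,F_*N)\longrightarrow\Hom\bigl(H^1(X',A),H^1(X,N)\bigr)$$
is surjective.
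\end{prop}

\begin{proof}
Put $P=\omega_X\otimes N^{-1}$, $U=H^0(P)$ and $d=\deg P$. Then $\dim U=m\ge g$ and $d=m+g-1<2m<q$.

Duality for $F$ gives $(F_*N)^\vee\otimes\omega_{X'}\cong F_*P$. By Serre duality, the transpose of our map is the map
\begin{equation}\label{eq: transpose}
H^1(A)\otimes U\longrightarrow H^1(A\otimes F_*P)
\end{equation}
induced by the evaluation $U\otimes\sO_{X'}\to F_*P$. We must show that (\ref{eq: transpose}) is injective.

No non-zero section of $P$ vanishes to order $d+1$ at a point. Since $d+1\le q$, this has two consequences. First, $T_0:=U\otimes\sO_{X'}$ is a subbundle of $F_*P$. Secondly, $F^*T_0\to V_0/V_{d+1}$ is injective, so that $J(T_0)\subset\{0,\dots,d\}$.

Let $Q=F_*P/T_0$. The kernel of (\ref{eq: transpose}) is a quotient of $H^0(A\otimes Q)$. Suppose that $H^0(A\otimes Q)\ne0$, and let $T\subset F_*P$ be the preimage of a subsheaf $A^{-1}\subset Q$. Then $T$ has rank $m+1$ and degree $2g-1$. The set $J(T)$ consists of the $m$ elements of $J(T_0)$ and one further integer, which is at most $q-1$. So (\ref{eq: degree}) gives
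$$q(2g-1)\le(m+1)d+(2g-2)(md+q-1).$$
It follows that
$$q<(m+1)d+(2g-2)md\le2gmd<4gm^2,$$
contrary to the hypothesis.
\end{proof}

\section{Semi-stable bundles $B_D$ without theta divisor}\label{S: theta}

\subsection{Prescribing the bundle $B_D$}
We shall construct a line subbundle of a Frobenius direct image first, and read off the divisor afterwards.

\begin{lem}\label{Lem: recognize}
Let $L$ and $N$ be line bundles of the same degree $-s$ on $X'$ and $X$ respectively. Let $\iota\colon L\to F_*N$ be a non-zero map, and let $D$ be the divisor of zeros of its adjoint $F^*L\to N$. Then:
\begin{enumerate}
\item $\deg D=s(q-1)$ and $F_*N/L\cong B_D\otimes L$;
\item for $j\le q$, we have $\ord_xD\ge j$ if and only if $\iota$ maps the fibre of $L$ at $F(x)$ into $N(-jx)/N(-qx)$.
\end{enumerate}
In particular, $D$ is admissible if and only if $L$ is a subbundle of $F_*N$.
\end{lem}

\begin{proof}
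The adjoint map identifies $N$ with $(F^*L)(D)$, which gives the degree of $D$. By the projection formula, $\iota$ is then the tensor product of $L$ with the natural map $\sO_{X'}\to F_*\sO_X(D)$. Both assertions follow.
\end{proof}

The level can always be raised without changing the bundle, up to a twist.

\begin{lem}\label{Lem: raise}
Let $D$ be admissible of level $s$ and let $x$ be a point outside its support. Then $D+(q-1)x$ is admissible of level $s+1$, and
$$B_{D+(q-1)x}\cong B_D\otimes\sO_{X'}(F(x)).$$
\end{lem}

\begin{proof}
Put $y=F(x)$. The subsheaf $F_*\sO_X(D+(q-1)x)$ has colength one in
$$F_*\sO_X(D+qx)=F_*\sO_X(D)\otimes\sO_{X'}(y).$$
It does not contain $\sO_{X'}(y)$, because $x$ is not in the support of $D$. Hence it surjects onto $B_D\otimes\sO_{X'}(y)$, with kernel $\sO_{X'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: embed}]
By Lemma~\ref{Lem: raise} we may assume $s=m-g+1$.

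Fix a line bundle $A$ of degree $-(2g-1)$ on $X'$. The bundle $E\otimes A^{-1}$ is semi-stable of slope $3g-2>2g-1$, so it is globally generated. Hence it is generated by $r+1$ general sections, and we get an exact sequence
\begin{equation}\label{eq: presentation}
0\to L\xrightarrow{(l_0,\dots,l_r)}W:=A^{\oplus(r+1)}\to E\to0.
\end{equation}
Here $L$ is a line bundle, the maps $l_i$ have no common zero, and
$$\deg L=-(r+1)(2g-1)-r(g-1)=-s.$$
Fix a line bundle $N$ of degree $-s$ on $X$. Then $h^0(N)=0$ and
$$h^1(N)=s+g-1=m=h^1(W).$$

A map $u\colon W\to F_*N$ is a tuple $(u_0,\dots,u_r)$ of sections of the line bundle $M:=N\otimes F^*A^{-1}$. Note that $\deg M=q(2g-1)-s\ge2g+r$ and that $r<q$. We claim that a general $u$ has the following three properties.

\smallskip
(i) \emph{The map $H^1(W)\to H^1(N)$ induced by $u$ is bijective.} By Proposition~\ref{Prop: surjective}, applied to each summand of $W$, every linear map $H^1(W)\to H^1(N)$ is induced by some $u$. The two spaces have the same dimension, so (i) is a non-empty open condition.

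\smallskip
(ii) \emph{The map $u$ is injective.} Fix a point $x\in X$. Since $\deg M\ge2g+r$, we can choose $u_i$ vanishing to order exactly $i$ at $x$, for $0\le i\le r$. These sections are linearly independent in $M/M(-qx)$. So injectivity on the fibre at $F(x)$ is a non-empty open condition, and it implies (ii).

\smallskip
(iii) \emph{The adjoint $F^*L\to N$ of $u|_L$ has a reduced divisor of zeros $D$.} This adjoint is the section $\sum_i u_i\cdot F^*l_i$. At any point $x$ one of the $F^*l_i$ is non-zero, and $M$ is very ample. Hence vanishing of this section to order two at $x$ imposes two independent linear conditions on $u$. Since $x$ varies in a curve, (iii) holds for general $u$.

\smallskip
Take $u$ with these properties and put $G=F_*N/W$. By (i) and (ii) we have $H^0(G)=H^1(G)=0$. In particular $G$ has no torsion. By (\ref{eq: presentation}) there is an exact sequence
$$0\to E\to F_*N/L\to G\to0.$$
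By (iii) and Lemma~\ref{Lem: recognize}, the middle term is $B_D\otimes L$, with $D$ reduced of degree $s(q-1)$.
\end{proof}

For Theorem~\ref{Thm: universal} we need the following result. It is proved for $q=p$ in the papers cited, and the general case follows by iteration.

\begin{thm}[Mehta--Pauly \cite{MP}, Sun \cite{Sun}]\label{Thm: Sun}
If $V$ is a semi-stable bundle on a curve $X$ of genus $g\ge2$, then $F_*V$ is semi-stable.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{Thm: universal}]
Let $N$ be a line bundle of degree $-s$ on $X$ and put $H=(F_*N)^\vee\otimes E$. For $y\in X'$, Serre duality gives
$$H^1(H(-y))^\vee=\Hom\bigl(E,F_*N\otimes\omega_{X'}(y)\bigr).$$
By Theorem~\ref{Thm: Sun} and (\ref{eq: slope}), the bundle $F_*N\otimes\omega_{X'}(y)$ is semi-stable of slope
$$g-1-\frac{s+g-1}{q}+2g-1<g-1-\delta=\mu_{\min}(E).$$
So $H^1(H(-y))=0$ for all $y$, and $H$ is globally generated.

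The fibre of $H$ at $y=F(x)$ is the space of linear maps from the $q$-dimensional space $N/N(-qx)$ to the $(q-1)$-dimensional fibre of $E$. The maps which are not surjective have codimension $2$. The maps which are not injective on the $(q-2)$-dimensional subspace $N(-2x)/N(-qx)$ also have codimension $2$; for $q=2$ there are none. A general $v\colon F_*N\to E$ avoids both loci at every point.

Thus $v$ is surjective, and its kernel $L$ is a line subbundle. Since $\chi(L)=\chi(N)$, we have $\deg L=-s$. No fibre of $L$ lies in $N(-2x)/N(-qx)$. By Lemma~\ref{Lem: recognize}, we have $E\cong B_D\otimes L$ with $D$ reduced of degree $s(q-1)$.
\end{proof}

\begin{rmk}
For semi-stable $E$, the bound $q(2g-1)$ in Theorem~\ref{Thm: universal} has the right order of growth. The pairs $(D,L)$ of level $s$ depend on $s(q-1)+g$ parameters, while stable bundles of rank $q-1$ have $(q-1)^2(g-1)+1$ moduli. So they can all occur at level $s$ only if $s\ge(q-2)(g-1)$.
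\end{rmk}

\subsection{Tamagawa's question}
We first recall Raynaud's bundles. They are restrictions to the curve of the Fourier--Mukai transforms of the line bundles $\sO(-n\Theta)$ on its Jacobian.

\begin{thm}[Raynaud, {\cite[\S~3]{Ray}}]\label{Thm: Raynaud}
Let $n\ge2$ be prime to $p$. There is a semi-stable bundle $R_n$ on $X'$, of rank $n^g$ and slope $g/n$, such that $H^0(R_n\otimes\alpha)\ne0$ for all $\alpha\in\Pic^0(X')$.
\end{thm}

We bring the slope up to $g-1$ by elementary transformations (cf.\ \cite{Arcara}).

\begin{lem}\label{Lem: Raynaud}
For every $r\ge r_0$ there is a semi-stable bundle $E$ of rank $r$ on $X'$ with $\chi(E)=0$ and $H^0(E\otimes\alpha)\ne0$ for all $\alpha\in\Pic^0(X')$.
\end{lem}

\begin{proof}
Let $R$ be a bundle with $\chi(R)<0$ all of whose subsheaves have $\chi\le0$. We claim that $R$ has colength one in a bundle $R'$ all of whose subsheaves have $\chi\le0$.

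If two subsheaves of $R$ have $\chi=0$, then so does their sum, because their intersection has $\chi\le0$. Hence there is a largest subsheaf $K\subset R$ with $\chi(K)=0$, possibly $K=0$. It is saturated, since otherwise its saturation would have $\chi>0$. As $K\ne R$, it has smaller rank than $R$.

Choose a point $y$ and a line in the fibre of $R$ at $y$ which is not contained in the fibre of $K$. Let $R\subset R'\subset R(y)$ be the corresponding modification. Then $K$ is still saturated in $R'$. Suppose that $T\subset R'$ has $\chi(T)>0$. Since $T\cap R$ has colength at most one in $T$, we get $\chi(T\cap R)=0$, so $T\cap R\subset K$. By saturation $T\subset K$, a contradiction. This proves the claim.

Now start from $R_n$, with $n=2$ if $p$ is odd and $n=3$ if $p=2$. It is semi-stable of slope $g/n\le g-1$, so all its subsheaves have $\chi\le0$. Applying the claim $-\chi(R_n)$ times, we obtain a semi-stable bundle of rank $r_0$ with $\chi=0$ which contains $R_n$. Its direct sum with $r-r_0$ line bundles of degree $g-1$ is the required $E$.
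\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: main}]
In case (a.), apply Theorem~\ref{Thm: embed} to a bundle $E$ of rank $3^g$ given by Lemma~\ref{Lem: Raynaud}. The bundle $G$ has no cohomology, so it is semi-stable of slope $g-1$. Hence the extension $B_D\otimes L$ is semi-stable. Every line bundle of degree $-s$ on $X'$ has the form $L\otimes\alpha$ with $\alpha\in\Pic^0(X')$, and
$$H^0(B_D\otimes L\otimes\alpha)\supset H^0(E\otimes\alpha)\ne0.$$
So $B_D$ has no theta divisor.

In case (b.), apply Theorem~\ref{Thm: universal}, with $\delta=0$, to a bundle $E$ of rank $q-1$ given by Lemma~\ref{Lem: Raynaud}.
\end{proof}

For fixed $X$ and $q$, we can say exactly when each implication in (\ref{eq: implications}) is reversible.

\begin{cor}\label{Cor: criterion}
\leavevmode
\begin{enumerate}
\item Condition {\rm (N)} implies {\rm (S)} for all admissible $D$ if and only if $q=2$.
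\item Condition {\rm (S)} implies $(\Theta)$ for all admissible $D$ if and only if every semi-stable bundle of rank $q-1$ and slope $g-1$ on $X'$ has a theta divisor. If $g=2$ and $p$ is odd, this happens exactly when $q=3$.
\end{enumerate}
\end{cor}

\begin{proof}
For $q=2$ the bundle $B_D$ has rank one. For $q\ge3$, apply Theorem~\ref{Thm: universal} to an unstable bundle, and recall that reduced divisors satisfy (N). This proves (1).

The equivalence in (2) is immediate from Theorem~\ref{Thm: universal}. Semi-stable bundles of rank two and integral slope have a theta divisor (see \cite[\S~1]{Ray}), which settles $q=3$. If $g=2$ and $q\ge5$ is odd, then Theorem~\ref{Thm: main} (b.) applies.
\end{proof}

\section{Examples}\label{S: ex}

\subsection{Unstable bundles of level $g+1$}
Here we prove Proposition~\ref{Prop: threshold} (b.). Let $q=p>4g$. By Lemma~\ref{Lem: raise} it suffices to treat $s=g+1$.

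Take line bundles $L$ and $M$ on $X'$ of degrees $-(g+1)$ and $g$, and a general extension
$$0\to L\to W\to M\to0.$$
We first check that $W$ has no invertible subsheaf of degree $\ge0$. If it had one, then $M(-Z)\subset M$ would lift to $W$ for some effective divisor $Z$ of degree $g$. The extension class would then lie in the kernel of
$$H^1(L\otimes M^{-1})\longrightarrow H^1(L\otimes M^{-1}(Z)).$$
These kernels have dimension at most $g$, so their union has dimension at most $2g$. But $h^1(L\otimes M^{-1})=3g$, so a general class lies in none of them. Since $\deg W=-1$, every line bundle quotient of $W$ has degree $\ge0$.

Let $N$ be a line bundle of degree $-(g+1)$ on $X$. Then
$$\chi(F^*W^\vee\otimes N)=p-4g>0,$$
so there is a non-zero map $u\colon W\to F_*N$. If its image were a line bundle $Q$, we would have $\deg Q\ge0$ and a non-zero map $F^*Q\to N$, which is impossible. So $u$ is injective.

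Let $T$ be the saturation of $W$ in $F_*N$. By (\ref{eq: degree p}),
$$p\deg T\le-2(g+1)+2(g-1)<0.$$
Hence $\deg T\le-1$ and $T=W$. Thus $L$ is a subbundle of $F_*N$. By Lemma~\ref{Lem: recognize}, we have $F_*N/L\cong B_D\otimes L$ with $D$ admissible of level $g+1$. This bundle has slope $g-1$ and contains the line bundle $M$ of degree $g$. So $B_D$ is not semi-stable.

\subsection{Non-ordinary cyclic covers}
Let $q>r_0$ and let $D$ be a reduced divisor given by Theorem~\ref{Thm: main} (b.). Let $e\ge1$ and $n=q^e-1$. Consider a line bundle $L$ on $X$ together with an isomorphism
$$L^n\cong\sO_X\Bigl(-\frac{n}{q-1}D\Bigr).$$
It defines a $\mu_n$-cover $\pi\colon Y\to X$, where $Y$ is the normalization of $\operatorname{Spec}\bigoplus_{0\le i<n}L^i$ and may be disconnected. The line bundle $L$ has degree $-s$ and is an eigensheaf of $\pi_*\sO_Y$. As $e$ and $L$ vary, one obtains all prime-to-$p$ characters of the fundamental group of $X\setminus D$ with one fixed local monodromy. Although $B_D$ is semi-stable, none of these characters is ordinary.

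\begin{prop}
For every $e$ and $L$ as above, the $q$-th power Frobenius of $Y$ kills a non-zero class in the eigenspace $H^1(X,L)\subset H^1(Y,\sO_Y)$.
\end{prop}

\begin{proof}
Since $Y$ is normal, the multiplication map $L^i\to\pi_*\sO_Y$ extends to $L^i(\lfloor iD/(q-1)\rfloor)$ for every $i\ge0$. For $i=q$ this sheaf is $L^q(D)$. Hence the $q$-th power map $H^1(X,L)\to H^1(Y,\sO_Y)$ factors through (\ref{eq: HW}). The two spaces in (\ref{eq: HW}) have the same dimension, and the map between them is not bijective because $B_D$ has no theta divisor. So it has a non-zero kernel.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Arcara} D. Arcara, \emph{A lower bound for the dimension of the base locus of the generalized theta divisor}, C. R. Math. Acad. Sci. Paris \textbf{340} (2005), 131--134.

\bibitem{Bouw} I. I. Bouw, \emph{The $p$-rank of ramified covers of curves}, Compositio Math. \textbf{126} (2001), 295--322.

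\bibitem{DP} A. Deopurkar and A. Patel, \emph{Vector bundles and finite covers}, Forum Math. Sigma \textbf{10} (2022).

\bibitem{Joshi} K. Joshi, \emph{Stability and locally exact differentials on a curve}, C. R. Math. Acad. Sci. Paris \textbf{338} (2004), 869--872.

\bibitem{JRXY} K. Joshi, S. Ramanan, E. Z. Xia and J.-K. Yu, \emph{On vector bundles destabilized by Frobenius pull-back}, Compos. Math. \textbf{142} (2006), 616--630.

\bibitem{LP} H. Lange and C. Pauly, \emph{On Frobenius-destabilized rank-$2$ vector bundles over curves}, Comment. Math. Helv. \textbf{83} (2008), 179--209.

\bibitem{MP} V. B. Mehta and C. Pauly, \emph{Semistability of Frobenius direct images over curves}, Bull. Soc. Math. France \textbf{135} (2007), 105--117.

\bibitem{Ray} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France \textbf{110} (1982), 103--125.

\bibitem{SV} K.-O. St\"ohr and J. F. Voloch, \emph{Weierstrass points and curves over finite fields}, Proc. London Math. Soc. (3) \textbf{52} (1986), 1--19.

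\bibitem{Sun} X. Sun, \emph{Direct images of bundles under Frobenius morphism}, Invent. Math. \textbf{173} (2008), 427--447.

\bibitem{Tam} A. Tamagawa, \emph{On the tame fundamental groups of curves over algebraically closed fields of characteristic $>0$}, in: Galois groups and fundamental groups, Math. Sci. Res. Inst. Publ. \textbf{41}, Cambridge Univ. Press, 2003, 47--105.

\bibitem{Yang} Y. Yang, \emph{Raynaud--Tamagawa theta divisors and new-ordinariness of ramified coverings of curves}, J. Algebra \textbf{587} (2021), 263--294.

\end{thebibliography}

\end{document}
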